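\documentclass[aps,prl,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pauli}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Symmetry and temperature dependence of stabilizer correlations in chaotic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stabilizer correlation $\alpha_2$ is the R\'enyi-$2$ mutual information minus the mutual stabilizer R\'enyi entropy. Liu, Qi, and Zheng recently evaluated it for random states under one symmetry constraint at a time, and proposed that in chaotic eigenstates it is a constant fixed by symmetry alone. We determine $\alpha_2$ for random states constrained simultaneously by spin-rotation, lattice, and antiunitary symmetries and by the energy of a general local Hamiltonian at high temperature. At infinite temperature we prove that $\alpha_2\to\log_2(4s+3s')$, where $s$ and $s'$ are weighted counts of the Pauli strings among the unitary and antiunitary symmetries. This formula contains the known values and extends them to joint and non-Abelian sectors. At inverse temperature $\beta$, energy conservation adds a negative term proportional to $f(1-f)N\beta^6$, where $N$ is the number of qubits and $f$ the subsystem fraction. We obtain its coefficient exactly. In a chain, the constant therefore survives precisely when $|\beta|\ll N^{-1/6}$, and it gives way to a volume law at fixed small $\beta\neq0$. The same mechanism gives an extensive correction to the canonical prediction for the stabilizer entropy.
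\end{abstract}
\maketitle

Entanglement is the standard measure of correlations in a many-body wave function~\cite{amico}. It does not measure classical hardness, since stabilizer states can be strongly entangled and still easy to simulate~\cite{aaronson}. The missing resource, nonstabilizerness, is quantified by the stabilizer R\'enyi entropy (SRE)~\cite{leone}. The part of it that is shared between two regions is described by the mutual SRE (mSRE)~\cite{tarabunga}.

For chaotic systems these quantities are usually predicted from random states. The SRE of the full system is known for unconstrained states~\cite{leone,turkeshi}, has been expressed through the projector of a general subspace~\cite{cepollaro}, and has been evaluated at fixed $U(1)$ charge~\cite{iannotti}, where the non-Abelian case was left open. Sarma \emph{et al.}~\cite{sarma} proposed that at finite temperature it follows from the Pauli spectrum of the Gibbs state, up to a constant. Most recently, Liu, Qi, and Zheng~\cite{lqz} studied the difference between the mutual information and the mSRE, which they call the stabilizer correlation. They derived the limits $\log_24$, $\log_27$, $\log_28$, and $\log_214$ under separately imposed symmetries, and confirmed $\log_27$ numerically for mid-spectrum Ising eigenstates. They concluded that symmetry alone determines the limit. Their ensembles do not include energy conservation, and they treated a joint symmetry sector only numerically.

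In this work, we impose the symmetries and the energy constraint together. We first reduce the stabilizer correlation in an arbitrary large subspace to a property of its projector. We then obtain one formula for the constant in joint Abelian and non-Abelian sectors. Finally, we find the energy range in which this constant holds, the crossover at the edge of that range, and the volume law beyond it. As in Ref.~\cite{lqz}, the analytical results concern random-state models of eigenstates. All proofs are given in the Supplemental Material (SM).

\textit{Pauli sums and stabilizer correlations.---}
Divide $N$ qubits into regions $A$ and $B$, with $f=N_A/N$ bounded away from $0$ and $1$. Let $d_\Omega=2^{N_\Omega}$ and $d=2^N$, and let $\Pauli_\Omega$ be the set of phase-free Pauli strings supported in $\Omega$. For any operator $O$, define
\begin{equation}
 F_\Omega(O)=\sum_{P\in\Pauli_\Omega}|\Tr(OP)|^4 .
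\end{equation}
A pure state $\psi$ has SRE $M_2=N-\log_2F_{AB}(\psi)$. The difference between the R\'enyi-$2$ mutual information $I_2$ and the mSRE $\mathcal L_2$ is~\cite{tarabunga,lqz}
\begin{equation}
 \alpha_2=I_2-\mathcal L_2=\log_2\frac{F_{AB}}{F_AF_B}.
\end{equation}
We use the last expression for mixed states as well.

\textit{Random states in an arbitrary subspace.---}
Consider a subspace of dimension $D$ with projector $\Pi$, and put $\rho=\Pi/D$. A \emph{complex} random state is uniform on its unit sphere. Suppose instead that an antiunitary $T=UK$ preserves the subspace and squares to one there, where $K$ is complex conjugation and $U$ is unitary. A \emph{real} random state is then uniform among the unit vectors of the subspace that are fixed by $T$. These are the eigenvector distributions of the Gaussian unitary and orthogonal ensembles (GUE and GOE).

\begin{theorem}\label{t:reduction}
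Let $\kappa=0$ for complex states and $\kappa=F_{AB}(\rho U)/F_{AB}(\rho)$ for real states. Then $0\le\kappa\le1$ and, with an absolute constant $C$,
\begin{equation}
 \EE\bigl|\alpha_2(\psi)-\log_2(4+3\kappa)-\alpha_2(\rho)\bigr|\le CN\epsilon,
 \label{eq:reduction}
\end{equation}
where $\epsilon=\max(d_A,d_B)/D$.
\end{theorem}

For the ensemble means of $F_\Omega$, the factors $4$ and $7$ were derived in Ref.~\cite{lqz} for complex states and for $T=K$. The factor $4$ also appears in Ref.~\cite{sarma}. Theorem~\ref{t:reduction} allows any $T$, and it controls individual states with no information about the subspace except its dimension. The latter property is needed at finite temperature, where $D/d$ is exponentially small.

\textit{Effect of joint symmetries.---}
Let $G$ be a closed subgroup of $SU(2)\times S_N$ containing $-1$. It acts by global spin rotations and site permutations, denoted $U_g$. A sector is specified by an irreducible representation $\lambda$ and a unit vector $|\nu\rangle$ in it, and consists of $|\nu\rangle$ tensored with the multiplicity space. An example is the sector with total spin $j$ and projection $j_z$. We consider nonempty sectors and assume the following.

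(i) The on-site subgroup $G_0=G\cap SU(2)$ does not depend on $N$, and its index in $G$ is at most polynomial in $N$.

(ii) Every nontrivial permutation occurring in $G$ moves at least a fixed fraction of the sites.

(iii) The charges of $G_0$ in $\lambda$ stay bounded as $N$ grows.

For real states we take $U$ to be a spin rotation times a permutation. We require that the coset $GU$ satisfy (ii) and that its set of on-site rotations not depend on $N$. Lattice translations and point groups, combined with any closed group of spin rotations, satisfy (i) and (ii).

Up to phases, the only Pauli strings that can lie in $G$ or $GU$ are $I$, $X^{\otimes N}$, $Y^{\otimes N}$, and $Z^{\otimes N}$. Define
\begin{equation}
 s=\sum_{P\in G}|\Tr(\rho P)|^4,\qquad
 s'=\sum_{P\in GU}|\Tr(\rho UP)|^4,
 \label{eq:s}
\end{equation}
with $s'=0$ for complex states. Each sum has at most four terms. They are fixed by representation theory, because every state of the sector has $\langle U_g\rangle=\langle\nu|\lambda(g)|\nu\rangle$.

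\begin{theorem}\label{t:symmetry}
Except with probability exponentially small in $N$, a random state of the sector has
\begin{equation}
 \alpha_2=\log_2(4s+3s')+O(N^{-1/2}).
 \label{eq:constant}
\end{equation}
\end{theorem}

\begin{table}[t]
\caption{Limits of $\alpha_2$ from Eq.~\eqref{eq:constant}. Real states have $T=K$, except in the last row, where $R$ is the reflection. The first two rows recover Ref.~\cite{lqz}. The full-system sum behind the complex entry of the third row was found in Ref.~\cite{iannotti}.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{lccc}
Constraint & $s$ & Real & Complex\\
\colrule
None, reflection, or $k=0$ & 1 & $\log_27$ & $\log_24$\\
Spin inversion or half filling & 2 & $\log_214$ & $\log_28$\\
Zero charge along a tilted axis & 1 & $\log_27$ & $\log_24$\\
Half filling and spin inversion & 4 & $\log_228$ & $\log_216$\\
\quad with $k=0$ and reflection & 4 & $\log_228$ & $\log_216$\\
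$SU(2)$, $j_z=0$ & 4 & $\log_228$ & $\log_216$\\
$SU(2)$, $j_z\ne0$ & 2 & $\log_214$ & $\log_28$\\
Generic momentum, $T=RK$ & 1 & $\log_24$ & $\log_24$
\end{tabular}
\end{ruledtabular}
\end{table}

If $\lambda$ is one dimensional, $s\in\{1,2,4\}$ is the number of Pauli strings in $G$, and $s'$ equals $s$ or $0$. The only possible limits of $2^{\alpha_2}$ are then $4$, $7$, $8$, $14$, $16$, and $28$. Table~\ref{tab:values} gives examples. The fifth row is the sector of the chaotic XXZ chain for which Ref.~\cite{lqz} reported the numerical value $4.81$ at $N=20$. Equation~\eqref{eq:constant} identifies this number as $\log_228\approx4.807$. The last row shows that the Dyson class does not fix the constant. A GOE sector takes the GUE value when $GU$ contains no Pauli string.

\textit{Effect of energy conservation.---}
Let $H=\sum_Ph_PP$ be traceless and commute with $G$, and also with $T$ for real states. We assume that the coefficients, the weights of the strings, and the number of terms acting on each site are bounded, and that $v=\sum_Ph_P^2$ is of order $N$. If $G_0$ is one dimensional, we also assume that a global Pauli flip commutes with $H$ and reverses the charge, as in the XXZ chain at zero field. Neither translation invariance nor a particular lattice is required. Define
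\begin{equation}
 u_\Omega=\sum_{P\in\Pauli_\Omega}h_P^4,\qquad u_\partial=u_{AB}-u_A-u_B,
\end{equation}
and let $n_\partial$ be the number of terms that cross the cut.

We draw $\psi$ from the part of the sector with energy in $W=[E-\delta/2,E+\delta/2]$. This is the standard energy-shell model of a chaotic eigenstate~\cite{neumann,deutsch,lugrover}. It is exact for the Hamiltonian obtained by randomly rotating the eigenvectors of $H$ within each shell. On the sector, that Hamiltonian has the spectrum of $H$ and lies within $\delta$ of it in norm. Put
\begin{equation}
 \beta=-E/v,\qquad \eta=\delta^{-1}+\delta N^{-1/2}+\delta|\beta| .
\end{equation}
The inverse temperature at energy $E$ is $\beta+O(\beta^2)$.

\begin{theorem}\label{t:energy}
There is $\eta_0>0$, independent of $N$, such that for $\eta\le\eta_0$, except with exponentially small probability,
\begin{equation}
\begin{aligned}
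 \alpha_2={}&\log_2(4s+3s')
 +\frac1{\ln2}\Bigl[u_\partial\beta^4-\frac{4u_Au_B}{v}\beta^6\Bigr]\\
 &+O\bigl(n_\partial|\beta|^5+N|\beta|^7+\eta\bigr).
\end{aligned}
\label{eq:main}
\end{equation}
\end{theorem}

Consider a homogeneous chain cut into two intervals, with $u_{AB}/N\to\bar u$ and $v/N\to\bar v$, and choose $\delta=\ln N$. If $N\beta^6\to x$, every error term vanishes and
\begin{equation}
 \alpha_2\to\log_2(4s+3s')-\frac{4\bar u^2}{\bar v\ln2}\,f(1-f)\,x .
 \label{eq:crossover}
\end{equation}
The constant thus holds for $|E|\ll N^{5/6}$ and fails at $|E|\sim N^{5/6}$. This range is much wider than the spectral width $\sqrt N$. It also exceeds the scale $N^{3/4}$ at which the individual Pauli sums leave their infinite-temperature values. At its edge the plateau in $f$ bends into a parabola, and the Hamiltonian enters only through the prefactor. For the mixed-field Ising chain of Ref.~\cite{lqz}, with fields $g=(5+\sqrt5)/8$ and $h=(1+\sqrt5)/4$, one has $\bar u=1+g^4+h^4$ and $\bar v=1+g^2+h^2$. The prefactor is about $10.3$.

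At fixed small $\beta\neq0$ we may take $\delta=|\beta|^{-1/2}$. Equation~\eqref{eq:main} then shows that $\alpha_2$ is negative and of order $N$. The mSRE exceeds the mutual information by a volume term, so the equality of their slopes found in Ref.~\cite{lqz} does not extend to finite temperature.

The sixth power has a simple origin. The sum $F_\Omega$ couples four replicas of the region $\Omega$, and this coupling shifts the energy of each replica by $-u_\Omega\beta^3$. The shell forbids the shift, and undoing it lowers $\ln F_\Omega$ by $4(u_\Omega\beta^3)^2/2v$. This cost is quadratic in the volume of $\Omega$, so it does not cancel in $\alpha_2$. A similar redistribution of energy makes the R\'enyi entanglement entropies of eigenstates nonlinear in $f$~\cite{dymarsky,lugrover}.

The proof also determines the SRE itself. If $\sigma$ is the Gibbs state with mean energy $E$, then under the conditions of Theorem~\ref{t:energy},
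\begin{equation}
\begin{aligned}
 M_2={}&N-\log_2\bigl[(4s+3s')F_{AB}(\sigma)\bigr]\\
 &+\frac{2u_{AB}^2}{v\ln2}\beta^6+O(N|\beta|^7+\eta).
\end{aligned}
\label{eq:sre}
\end{equation}
Without symmetries, the first line is the canonical prediction of Ref.~\cite{sarma}, where the expansion $\ln F_{AB}(\sigma)=u_{AB}\beta^4+\cdots$ was also obtained. For energy-shell states, Eq.~\eqref{eq:sre} proves that prediction through order $\beta^5$ and shows that it misses an extensive term at order $\beta^6$.

\textit{Magnetization away from half filling.---}
For a conserved magnetization the volume law can be found without a high-temperature expansion. For $0\le p\le1$, let
\begin{equation}
 \Phi_p=\min_z\bigl[4\ln\cosh z+p\ln(1+\tanh^4z)-4mz\bigr].
 \label{eq:Phi}
\end{equation}

\begin{theorem}\label{t:filling}
Fix $f$ and $m_0<1$ such that the binary entropy of $(1+m_0)/2$ exceeds $\max(f,1-f)$. For $|m|\le m_0$, except with exponentially small probability, a real ($T=K$) random state with $\sum_iZ_i=mN$ has
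\begin{equation}
\begin{aligned}
 \alpha_2={}&\log_214+\frac N{\ln2}\bigl(\Phi_0+\Phi_1-\Phi_f-\Phi_{1-f}\bigr)\\
 &+O(m^2+N^{-1/2}).
\end{aligned}
\label{eq:filling}
\end{equation}
For complex states, $14$ is replaced by $8$. The combination of $\Phi$'s is strictly negative for $m\neq0$ and equals $-4f(1-f)m^6+O(m^8)$.
\end{theorem}

At $f=1/2$ the theorem covers $|m|\le0.77$. Within this range, half filling is the only density at which $\alpha_2$ stays finite.

\textit{Summary and outlook.---}
For random states, the stabilizer correlation has a symmetry part, $\log_2(4s+3s')$, and a thermal part whose leading bulk term is $-4u_Au_B\beta^6/(v\ln2)$. In a chain, the symmetry part alone gives the limit exactly when $N\beta^6\to0$. Theorem~\ref{t:energy} requires a high temperature and a shell that is wide compared with the local couplings. Lower temperatures, narrower shells, and a proof for the exact eigenstates of a fixed local Hamiltonian remain open. Equation~\eqref{eq:crossover} has no free parameters and can be tested on such eigenstates.

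\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{3}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S.\Roman{section}}
\begin{center}
\textbf{\large Supplemental Material for: Symmetry and temperature dependence of stabilizer correlations in chaotic states}
\end{center}

\section{Notation and Pauli identities}

The letters $C,c_1,c_2,\ldots$ denote positive constants independent of $N$, $E$, and $\delta$. Unrestricted Pauli sums run over $\Pauli_{AB}$. We let $\Omega\in\{\emptyset,A,B,AB\}$, with $\Pauli_\emptyset=\{I\}$, and write $\tau=\Tr/d$. Define
\begin{equation}
 \ZZ_\Omega(O_1,\ldots,O_4)=\sum_{P\in\Pauli_\Omega}\prod_{a=1}^4\tau(O_aP)
 =\Tr\bigl[\omega_\Omega\,O_1\otimes\cdots\otimes O_4\bigr],
 \qquad \omega_\Omega=d^{-4}\sum_{P\in\Pauli_\Omega}P^{\otimes4}.
\end{equation}
The operator $\omega_\Omega$ is a density matrix and a product over sites. Its factor on a site of $\Omega$ is the normalized projector $(1+X^{\otimes4})(1+Z^{\otimes4})/16$~\cite{zhu}, and on any other site it is maximally mixed. Its marginal on any three replicas is maximally mixed.

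The $\ell^4$ norm of the Pauli coefficients in $\Omega$ is a seminorm,
\begin{equation}
 \|O\|_\Omega=F_\Omega(O/d)^{1/4}=\ZZ_\Omega(O,O,O^\dagger,O^\dagger)^{1/4}.
\end{equation}
For a projector of rank $D$,
\begin{equation}
 \|\Pi\|_\emptyset=D/d,\qquad F_\Omega(\Pi/D)=\|\Pi\|_\Omega^4/\|\Pi\|_\emptyset^4 .
 \label{s:ratio}
\end{equation}
We also use $\|O\|_*=\sum_Pe^{|P|}|\tau(OP)|$, where $|P|$ is the weight of $P$. This norm is submultiplicative. Multiplication by a Pauli string preserves $\|\cdot\|_{AB}$, so the triangle and H\"older inequalities give
\begin{equation}
 \|OO'\|_{AB},\ \|O'O\|_{AB}\le\|O\|_{AB}\|O'\|_*,\qquad
 |\ZZ_\Omega(O_1,\ldots,O_4)|\le\prod_a\|O_a\|_{AB}.
 \label{s:holder}
\end{equation}

Let $\zeta(P,Q)=1$ if $P$ and $Q$ commute and $-1$ otherwise. The $d^2\times d^2$ matrix $\zeta/d$ is orthogonal. Expanding $O$ in Pauli strings therefore gives
\begin{equation}
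 \Tr(POPO^\dagger)=\frac1d\sum_Q\zeta(P,Q)|\Tr(OQ)|^2,\qquad
 \sum_P\bigl[\Tr(POPO^\dagger)\bigr]^2=F_{AB}(O).
 \label{s:parseval}
\end{equation}
For projectors, the second identity was used in Ref.~\cite{lqz}.

\begin{lemma}\label{l:dom}
Let $e_i$ be orthonormal column vectors, let $|w_i|\le w_i'$, and put $O'=\sum_iw_i'e_ie_i^\dagger$. Then
\begin{equation*}
 \Bigl\|\sum_iw_ie_ie_i^\dagger\Bigr\|_\Omega\le\|O'\|_\Omega,\qquad
 \Bigl\|\sum_iw_ie_ie_i^T\Bigr\|_{AB}\le\|O'\|_{AB}.
\end{equation*}
\end{lemma}
\begin{proof}
Since $\omega_\Omega\ge0$, the form $\ZZ_\Omega$ is nonnegative on any four projectors. Multilinearity gives the first bound. For $O=\sum_iw_ie_ie_i^T$ we have
\begin{equation}
 \Tr(POP^TO^\dagger)=\sum_{i,j}\bar w_iw_j(e_i^\dagger Pe_j)^2 .
 \label{s:transpose}
\end{equation}
Its modulus is at most $\sum_{i,j}w_i'w_j'|e_i^\dagger Pe_j|^2=\Tr(PO'PO')$. Since $P^T=\pm P$, Eq.~\eqref{s:parseval} gives the second bound.
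\end{proof}

\section{Random states in an arbitrary subspace}

This section proves Theorem~\ref{t:reduction}. Every state has $1\le F_\Omega\le d$, so Eq.~\eqref{eq:reduction} is trivial for $\epsilon>1$. We assume $\epsilon\le1$ and note that $1/D\le d/D^2\le\epsilon^2$. Gaussian moments and the Poincar\'e inequality are used as in Ref.~\cite{lqz}, but we apply them after subtracting the means.

\subsection{Centered moments}

Choose an orthonormal basis $e_i$ of the subspace, with $Te_i=e_i$ in the real case. In that case $U\bar e_i=e_i$, so $\Gamma\equiv\Pi U=\sum_ie_ie_i^T$. Lemma~\ref{l:dom} gives $\kappa\le1$.

For complex states let $c=1$ and $(A_P)_{ij}=e_i^\dagger Pe_j$. For real states let $c=2$ and take the real part of this matrix. Write
\begin{equation}
 \langle\psi|P|\psi\rangle=m_P+y_P,\qquad m_P=\Tr(\rho P),\qquad b_P=\Tr(\Pi P\Pi P)\le D .
\end{equation}
Then $y_P$ is the quadratic form of the traceless matrix $\tilde A_P=A_P-m_P$, which obeys $\|\tilde A_P\|\le2$ and $\Tr\tilde A_P^2=\Tr A_P^2-Dm_P^2\le b_P$. Pauli orthogonality gives $\sum_Pm_P^2=d/D$ and $\sum_Pb_P=dD^2$.

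A random state is a standard Gaussian vector divided by its length, and the length is independent of the direction. The Gaussian quadratic form of $\tilde A_P$ has cumulants $(n-1)!\,c^{n-1}\Tr\tilde A_P^n$, and $|\Tr\tilde A_P^n|\le b_P^{n/2}$. Hence
\begin{equation}
 \EE y_P^4=\frac{3(c\Tr\tilde A_P^2)^2+6c^3\Tr\tilde A_P^4}{D(D+c)(D+2c)(D+3c)},\qquad
 \EE y_P^{2n}\le C\,\frac{b_P^n}{D^{2n}}\quad(n=1,2,3).
 \label{s:moments}
\end{equation}

\subsection{Summing over the Pauli strings}

Let $Y_\Omega=\sum_{P\in\Pauli_\Omega}y_P^4$. For $\Omega=A,B$, Eq.~\eqref{s:moments} gives
\begin{equation}
 \EE Y_\Omega\le Cd_\Omega^2/D^2\le C\epsilon^2 .
 \label{s:Ysub}
\end{equation}
For the full system, write $c\Tr A_P^2=b_P+\tilde b_P$. For complex states $\tilde b_P=0$. For real states, Eq.~\eqref{s:transpose} gives $\tilde b_P=t_P\Tr(P\Gamma P\Gamma^\dagger)$, where $P^T=t_PP$. By Eq.~\eqref{s:parseval},
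\begin{equation}
 \sum_Pb_P^2=D^4F_{AB}(\rho),\qquad \sum_P\tilde b_P^2=\kappa D^4F_{AB}(\rho).
 \label{s:bsums}
\end{equation}
The sum $\sum_Pt_P\zeta(P,Q)\zeta(P,Q')$ factorizes over sites, and each factor is $\pm2$. Its modulus is therefore $d$, and
\begin{equation}
 \Bigl|\sum_Pb_P\tilde b_P\Bigr|\le\frac1d\sum_Q|\Tr(\Pi Q)|^2\sum_{Q'}|\Tr(\Gamma Q')|^2=dD^2 .
\end{equation}
Replacing $A_P$ by $\tilde A_P$ changes $\sum_P(\Tr A_P^2)^2$ by at most $2D^2\sum_Pm_P^2=2dD$. Also $\sum_P\Tr\tilde A_P^4\le4\sum_Pb_P=4dD^2$. Since $F_{AB}(\rho)\ge1$, we obtain
\begin{equation}
 \EE Y_{AB}=3(1+\kappa)F_{AB}(\rho)\,[1+O(\epsilon^2)].
 \label{s:Yfull}
\end{equation}

\subsection{Concentration}

As a function of the amplitudes, $Y_{AB}$ has a gradient of squared length at most $64\|\sum_Py_P^3P\|^2\le64d\sum_Py_P^6$. The Poincar\'e inequality on the unit sphere of $\mathbb R^n$ reads $\operatorname{Var}Y\le\EE|\nabla Y|^2/(n-1)$, and here $n\ge D$. Equations~\eqref{s:moments} and \eqref{s:bsums}, with $b_P^3\le Db_P^2$, give
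\begin{equation}
 \operatorname{Var}Y_{AB}\le\frac{Cd}{D^7}\sum_Pb_P^3\le C\epsilon^2F_{AB}(\rho).
 \label{s:var}
\end{equation}
It remains to bound the mixed terms in $(m_P+y_P)^4$. The sum $X=\sum_Pm_P^2y_P^2$ has $\EE X\le Cd/D^2\le C\epsilon^2$, and Cauchy--Schwarz gives
\begin{equation}
 |F_\Omega(\psi)-F_\Omega(\rho)-Y_\Omega|\le4\sqrt{F_\Omega(\rho)X}+6X+4\sqrt{Y_\Omega X}.
\end{equation}
Put $\bar F_{AB}=(4+3\kappa)F_{AB}(\rho)$, and $\bar F_\Omega=F_\Omega(\rho)$ for $\Omega=A,B$. Taking expectations and using Eqs.~\eqref{s:Ysub}, \eqref{s:Yfull}, and \eqref{s:var}, we find
\begin{equation}
 \EE\bigl|F_\Omega(\psi)/\bar F_\Omega-1\bigr|\le C\epsilon .
 \label{s:relative}
\end{equation}
The ratio is at least $1/(7d)$, and $|\ln x|\le CN|x-1|$ for $x\ge1/(7d)$. This proves Theorem~\ref{t:reduction}. When $\epsilon$ is exponentially small, Markov's inequality shows that the deviation in Eq.~\eqref{eq:reduction} is exponentially small except with exponentially small probability.

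\section{Symmetry sectors}

\subsection{The four-replica generating function}

Let $\vec S=\sum_i(X_i,Y_i,Z_i)$. We identify the Lie algebra $\mathfrak g$ of $G_0$ with a subspace of $\mathbb R^3$ of dimension $\ell\in\{0,1,3\}$. For $z_a\in\mathbb C$ and $\theta_a$ in the complexification of $\mathfrak g$, define
\begin{equation}
 B_a=\exp(z_aH+i\theta_a\cdot\vec S),\qquad
 \Psi_\Omega(z,\theta)=\ln\ZZ_\Omega(B_1,\ldots,B_4),\qquad
 \Psi_\Omega(z)=\Psi_\Omega(z,0).
\end{equation}
For Theorem~\ref{t:symmetry} only $z=0$ is needed, and no Hamiltonian is involved. The next lemma is a standard cluster expansion in a product state (see, e.g., Ref.~\cite{wild}).

\begin{lemma}\label{l:cluster}
In a polydisc around the origin of $N$-independent radius, $\Psi_\Omega(z,\theta)$ is analytic and bounded by $CN$. Deleting one term of $H$ changes it there by at most $1$.
\end{lemma}
\begin{proof}
We have $B_1\otimes\cdots\otimes B_4=\exp\sum_xV_x$. Each $V_x$ is either $h_P\sum_az_aP^{(a)}$, where the superscript labels the replica, or a single-site term linear in $\theta$. In a polydisc of radius $r$, $\|V_x\|\le Cr$. For a set $\gamma$ of terms, let
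\begin{equation*}
 q(\gamma)=\sum_{\gamma'\subseteq\gamma}(-1)^{|\gamma\setminus\gamma'|}\Tr\Bigl[\omega_\Omega\exp\sum_{x\in\gamma'}V_x\Bigr].
\end{equation*}
Then $\ZZ_\Omega=\sum_\gamma q(\gamma)$. Since $\omega_\Omega$ is a product state, $q$ factorizes over the connected components of $\gamma$, where terms are adjacent if their supports overlap. Moreover, $q(\gamma)$ collects the monomials of the exponential series that contain every term of $\gamma$ and no other. Hence $|q(\gamma)|\le\prod_{x\in\gamma}(e^{\|V_x\|}-1)\le(Cr)^{|\gamma|}$.

At most $C^n$ connected sets of size $n$ overlap a given term. For small $r$, every connected $\gamma$ therefore satisfies $\sum_{\gamma'}|q(\gamma')|e^{|\gamma'|}\le|\gamma|$, where the sum runs over connected sets overlapping $\gamma$. Under this condition, the Koteck\'y--Preiss theorem~\cite{kp} states that $\ln\ZZ_\Omega$ is an absolutely convergent sum over clusters, and that the clusters overlapping $\gamma$ contribute at most $|\gamma|$ in total absolute value. Taking $\gamma$ to be each of the $O(N)$ single terms proves both claims.
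\end{proof}

By Cauchy's estimates, each derivative of $\Psi_\Omega$ is $O(N)$ in a smaller polydisc. The two-replica marginals of $\omega_\Omega$ are maximally mixed. At the origin the gradient therefore vanishes, the Hessian in $z$ is $v$ times the identity, and the Hessian in $\theta$ is $N$ times the identity.

Under the assumptions of Theorem~\ref{t:energy}, $\nabla_\theta\Psi_\Omega(z,0)$ vanishes for all $z$. Indeed, $\ZZ_\Omega$ is unchanged when all four arguments are conjugated by the same Pauli string, and each generator in a basis of $\mathfrak g$ is reversed by a string that commutes with $H$. For $\ell=1$ this was assumed. For $\ell=3$ the strings $X^{\otimes N}$ and $Z^{\otimes N}$ suffice. Consequently,
\begin{equation}
 \Psi_\Omega(z,\theta)=\Psi_\Omega(z)-\tfrac12N|\theta|^2+O\bigl(N(|z|+|\theta|)|\theta|^2\bigr)
 \label{s:theta}
\end{equation}
for real $\theta$.

\subsection{Projection onto a sector}

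Let $\phi(g)=\langle\nu|\lambda(g)|\nu\rangle$. By Schur orthogonality, the sector projector is $\Pi_\lambda=\dim\lambda\int_Gdg\,\phi(g^{-1})U_g$.

\begin{lemma}\label{l:sector}
Let $g_0\in G$ and $\Lambda=\Pi_\lambda U_{g_0}$. There are a constant $t_0>0$ and a number $a_N\ge(\dim\lambda)^4N^{-C}$, both independent of $\Omega$ and $g_0$, such that for $|z_a|\le t_0$,
\begin{equation}
 \ZZ_\Omega(\Lambda e^{z_1H},\Lambda e^{z_2H},\Lambda^\dagger e^{z_3H},\Lambda^\dagger e^{z_4H})
 =a_Ne^{\Psi_\Omega(z)}\bigl[s_\Omega+O(|z|+N^{-1/2})\bigr].
 \label{s:sector}
\end{equation}
Here $s_{AB}=\sum_{P\in G}|\Tr(\rho U_{g_0}P)|^4$, and $s_\Omega=|\phi(g_0)|^4$ for $\Omega\ne AB$.
\end{lemma}
\begin{proof}
We have $\Lambda=\dim\lambda\int dg\,\xi(g)U_g$ with $\xi(g)=\phi(g_0g^{-1})$. The adjoint has the same form with weight $\overline{\xi(g^{-1})}$. These weights are bounded by one and, by (iii), are uniformly Lipschitz on $G_0$. The integrands are invariant under $g\to-g$. We must integrate $\ZZ_\Omega(U_{g_1}e^{z_1H},\ldots,U_{g_4}e^{z_4H})$ over $G^4$.

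Let $\varsigma_0=1$, $\varsigma_\mu=i\sigma_\mu$ for $\mu=1,2,3$, and $P_\mu=\sigma_\mu^{\otimes N}$. Fix a small $\theta_0>0$. Call $g$ \emph{close, of type $\mu$}, if $\varsigma_\mu\in G_0$ and $g=\pm\varsigma_\mu e^{i\theta\cdot\vec\sigma}$ with $\theta\in\mathfrak g$ and $|\theta|<\theta_0$. Call all other elements \emph{distant}. There are three contributions.

\emph{(a) Some $g_a$ is distant.} For an on-site element, $\|U_g\|_{AB}^4=(\sum_\mu|\Tr(g\sigma_\mu)/2|^4)^N$. The base is at most one, with equality only at $g=\pm\varsigma_\mu$. The distant on-site elements form a compact set that avoids these points. If $g$ contains a nontrivial permutation with $n$ cycles, each cycle contributes at most $2$ to $|\Tr(U_gP)|$. Thus $|\tau(U_gP)|\le2^{n-N}$, which is exponentially small by (ii). Since $\sum_P|\tau(U_gP)|^2=1$, we have $\|U_g\|_{AB}\le1$ for all $g$, and
\begin{equation}
 \|U_g\|_{AB}\le e^{-c_1N}\quad\text{for distant }g,
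 \label{s:distant}
\end{equation}
where $c_1$ depends on $\theta_0$. With $\|e^{z_aH}\|_*\le e^{Ct_0N}$, Eq.~\eqref{s:holder} bounds the integrand by $e^{-(c_1-Ct_0)N}$.

\emph{(b) All $g_a$ are close, but their types differ, or $\Omega\ne AB$ and some type is nonzero.} Up to a phase, $U_{g_a}e^{z_aH}=P_{\mu_a}B_a$. Let $c_2=\min(f,1-f)$. For each $P\in\Pauli_\Omega$, one of the strings $PP_{\mu_a}$ has weight at least $c_2N$. Indeed, two strings of different types differ at every site, and a string of nonzero type acts on every site outside $\Omega$. The integrand is therefore at most
\begin{equation*}
 \sum_{P\in\Pauli_\Omega}\prod_a|\tau(B_aPP_{\mu_a})|\le e^{-c_2N}\prod_a\|B_a\|_*\le e^{-[c_2-C(t_0+\theta_0)]N}.
\end{equation*}

\emph{(c) All $g_a$ have the same type $\mu$, with $\mu=0$ unless $\Omega=AB$.} Relabeling $P\to PP_\mu$ removes $P_\mu$, because the phases enter to the fourth power. The integrand becomes $e^{\Psi_\Omega(z,\theta)}$ times the product of the four weights, which is $|\xi(\varsigma_\mu)|^4+O(|\theta|)$. For small $\theta_0$ and $t_0$, Eq.~\eqref{s:theta} implies
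\begin{equation*}
 \bigl|e^{\Psi_\Omega(z,\theta)-\Psi_\Omega(z)}-e^{-N|\theta|^2/2}\bigr|\le CN(|z|+|\theta|)|\theta|^2e^{-N|\theta|^2/4}.
\end{equation*}
The Haar density of $G_0$ in the coordinate $\theta$ is $\varrho_0+O(|\theta|)$, with the same $\varrho_0>0$ for every type. Gaussian integration gives $a_Ne^{\Psi_\Omega(z)}[|\xi(\varsigma_\mu)|^4+O(|z|+N^{-1/2})]$, where
\begin{equation*}
 a_N=\left[\frac{2\varrho_0\dim\lambda}{[G:G_0]}\Bigl(\frac{2\pi}{N}\Bigr)^{\ell/2}\right]^4 .
\end{equation*}
Since $|\xi(\varsigma_\mu)|=|\Tr(\rho U_{g_0}P_\mu)|$, summing over the allowed $\mu$ gives $s_\Omega$.

Finally, $|e^{\Psi_\Omega(z)}|\ge e^{-Ct_0^2N}$. We choose first $\theta_0$ and then $t_0$ small enough that (a) and (b) are exponentially small relative to $a_Ne^{\Psi_\Omega(z)}$.
\end{proof}

\subsection{The antiunitary term and the limiting constant}
\label{s:anti}

For $g_0=1$, Lemma~\ref{l:sector} has $s_{AB}=s$ and $s_\emptyset=s_A=s_B=1$. At $z=0$, Eq.~\eqref{s:ratio} gives $D\ge dN^{-C}$ and $\alpha_2(\rho)=\log_2s+O(N^{-1/2})$. To find $\kappa$ we distinguish two cases.

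If $GU$ contains a Pauli string $P_0$, then $U\propto U_{g_0}P_0$ for some $g_0\in G$. Hence $\|O\Pi_\lambda U\|_{AB}=\|O\Pi_\lambda U_{g_0}\|_{AB}$ for every $O$. The Pauli strings in $GU$ are the products $PP_0$ with $P\in G$. Lemma~\ref{l:sector} thus applies with $s_{AB}=s'$.

If $GU$ contains no Pauli string, then $s'=0$. The argument for Eq.~\eqref{s:distant} applies to every element of the coset, so
\begin{equation}
 \|\Pi_\lambda U\|_{AB}\le\dim\lambda\;e^{-c_3N}.
 \label{s:nopauli}
\end{equation}

In both cases $\kappa=s'/s+O(N^{-1/2})$. Since $\epsilon$ is exponentially small, Theorem~\ref{t:reduction} yields Theorem~\ref{t:symmetry}.

\section{Energy shells}

\subsection{Pauli sums of the shell projector}

Let $\mathbf1=(1,1,1,1)$. On a fixed real interval around zero, the function $x\mapsto\Psi_\Omega(x\mathbf1)$ has derivative $4vx+O(Nx^2)$ and second derivative at least $2v$. Since $|\beta|\le\eta^2$, for small $\eta_0$ the minimum
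\begin{equation}
 J_\Omega=\min_x\bigl[\Psi_\Omega(x\mathbf1)-4xE\bigr]
\end{equation}
over this interval is attained at a unique point $z_\Omega=-\beta+O(\beta^2)$. By replica symmetry, each partial derivative of $\Psi_\Omega$ equals $E$ there. For real $t$ we thus have
\begin{equation}
 \Psi_\Omega(z_\Omega\mathbf1+it)=\Psi_\Omega(z_\Omega\mathbf1)+iE\sum_at_a-\tfrac12v|t|^2+O\bigl(N(|\beta|+|t|)|t|^2\bigr).
 \label{s:t}
\end{equation}
We decrease $t_0$ and then $\eta_0$ so that $|z_\Omega|\le t_0/2$ and the remainder is at most $v|t|^2/4$ for $|t_a|\le t_0/2$.

\begin{lemma}\label{l:shell}
Let $\Lambda=\Pi_\lambda$, with $s_{AB}=s$ and $s_\Omega=1$ otherwise. Alternatively, let $\Lambda=\Pi_\lambda U$, with $\Omega=AB$ and $s_{AB}=s'$. Then
\begin{equation}
 \|1_W(H)\Lambda\|_\Omega^4=\frac{a_N\delta^4}{(2\pi v)^2}\,e^{J_\Omega}\,[s_\Omega+O(\eta)].
 \label{s:shell}
\end{equation}
\end{lemma}
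\begin{proof}
Fix a Schwartz function $k\ge0$ of integral one that is positive on $[0,1]$ and whose Fourier transform $\hat k$ is supported in $[-t_0/2,t_0/2]$. The normalized square of the Fourier transform of a narrow even bump has these properties. The smoothed window $\tilde w=1_W*k$ is
\begin{equation*}
 \tilde w(x)=\int\frac{dt}{2\pi}\,\hat w(t)e^{it(x-E)},\qquad
 \hat w(t)=\hat k(t)\frac{2\sin(t\delta/2)}{t}=\delta\,[1+O(\delta|t|)],\qquad|\hat w|\le\delta .
\end{equation*}
Put $\mathcal N^4=a_Ne^{\Psi_\Omega(z_\Omega\mathbf1)}/(2\pi v)^2$. Insert this integral in each replica, and apply Lemma~\ref{l:sector} at $z=z_\Omega\mathbf1+it$. By Eq.~\eqref{s:t}, the phases $e^{iE\sum_at_a}$ cancel, and Gaussian integration over $t$ gives
\begin{equation}
 \|\tilde w(H)e^{z_\Omega H}\Lambda\|_\Omega^4=\mathcal N^4\delta^4\bigl[s_\Omega+O(|\beta|+\delta N^{-1/2})\bigr].
 \label{s:smooth}
\end{equation}
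For $\Lambda=\Pi_\lambda U$ we first replace $U$ by $U_{g_0}$, as in Sec.~\ref{s:anti}. If $GU$ contains no Pauli string, Eq.~\eqref{s:smooth} with $s'=0$ follows instead, for small $t_0$, from Eqs.~\eqref{s:holder} and \eqref{s:nopauli} and the bound $\|\tilde w(H)e^{z_\Omega H}\|_*\le\delta e^{Ct_0N}$.

The same integral with $\hat k$ in place of $\hat w$, bounded by the modulus of its integrand, gives
\begin{equation}
 \|k(H-n)e^{z_\Omega H}\Pi_\lambda\|_\Omega\le C\mathcal N\qquad\text{uniformly in }n\in\mathbb Z .
 \label{s:unit}
\end{equation}

We now remove the smoothing. Let $w(x)=1_W(x)e^{-z_\Omega(x-E)}$, and let $r_n$ be the supremum of $|w-\tilde w|$ on $[n,n+1]$. The difference $1_W-\tilde w$ decays rapidly away from the two edges of $W$, and $|w-1_W|\le C|\beta|\delta\,1_W$. Hence $\sum_nr_n\le C(1+|\beta|\delta^2)\le C\eta\delta$, while $|w(x)-\tilde w(x)|\le C\sum_nr_nk(x-n)$.

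Choose the basis $e_i$ of the sector to consist of eigenvectors of $H$. In the real case they can be taken fixed by $T$, since $T$ commutes with $H$. For either choice of $\Lambda$, Lemma~\ref{l:dom}, the triangle inequality, and Eq.~\eqref{s:unit} give
\begin{equation*}
 \|(w-\tilde w)(H)e^{z_\Omega H}\Lambda\|_\Omega\le C\sum_nr_n\|k(H-n)e^{z_\Omega H}\Pi_\lambda\|_\Omega\le C\eta\delta\mathcal N .
\end{equation*}
Combining this with Eq.~\eqref{s:smooth} and $w(H)e^{z_\Omega H}=e^{z_\Omega E}1_W(H)$ proves the lemma.
\end{proof}

Let $\Pi=1_W(H)\Pi_\lambda$ and $\rho=\Pi/D$. Equations~\eqref{s:ratio} and \eqref{s:shell} give
\begin{equation}
 \ln F_\Omega(\rho)=\ln s_\Omega+J_\Omega-J_\emptyset+O(\eta),\qquad \kappa=s'/s+O(\eta),
 \label{s:FJ}
\end{equation}
with $s_{AB}=s$ and $s_A=s_B=1$. Since $J_\emptyset\ge-CN\beta^2$, they also give $D\ge dN^{-C}e^{-CN\beta^2}$. Thus $\epsilon$ is exponentially small when $\eta_0$ is small.

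\subsection{Expansion in the inverse temperature}
\label{s:expansion}

Write $\Psi_\Omega(x\mathbf1)=4\varphi(x)+\chi_\Omega(x)$, where $\varphi(x)=\ln\tau(e^{xH})$. For real $x$, $\chi_\Omega(x)=\ln F_\Omega(\sigma_x)$, with $\sigma_x=e^{xH}/\Tr e^{xH}$. For $P\ne I$, the Taylor series of $\Tr(\sigma_xP)$ starts with $xh_P$. The series of $\chi_\Omega$ therefore starts with $u_\Omega x^4$, and Lemma~\ref{l:cluster} bounds the remainder uniformly:
\begin{equation}
 \chi_\Omega'(x)=4u_\Omega x^3+O(Nx^4),\qquad\chi_\Omega''(x)=O(Nx^2),\qquad\varphi''(x)=v+O(N|x|).
\end{equation}
The point $z_0\equiv z_\emptyset$ solves $\varphi'(z_0)=E$, so $\sigma_{z_0}$ is the Gibbs state $\sigma$ of the main text. Since $\chi_\Omega'(z_0)=O(N|\beta|^3)$, strong convexity gives $z_\Omega-z_0=O(|\beta|^3)$. Expanding about $z_0$ over this distance,
\begin{equation}
\begin{aligned}
 J_\Omega-J_\emptyset&=\chi_\Omega(z_0)+\min_y\bigl[2\varphi''(z_0)y^2+\chi_\Omega'(z_0)y\bigr]+O(N\beta^8)\\
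 &=\chi_\Omega(z_0)-\frac{\chi_\Omega'(z_0)^2}{8\varphi''(z_0)}+O(N\beta^8)\\
 &=\ln F_\Omega(\sigma)-\frac{2u_\Omega^2}{v}\beta^6+O(N|\beta|^7).
\end{aligned}
\label{s:legendre}
\end{equation}
For $\Omega=AB$, Eqs.~\eqref{s:relative}, \eqref{s:FJ}, and \eqref{s:legendre} prove Eq.~\eqref{eq:sre}.

If the $n_\partial$ terms crossing the cut are deleted, $e^{xH}$ factorizes and $\chi_{AB}-\chi_A-\chi_B$ vanishes identically. By Lemma~\ref{l:cluster}, for the original $H$ this combination is bounded by $Cn_\partial$ in a fixed disc. Cauchy's estimate gives
\begin{equation}
 (\chi_{AB}-\chi_A-\chi_B)(z_0)=u_\partial\beta^4+O(n_\partial|\beta|^5).
\end{equation}
Moreover, $u_{AB}^2-u_A^2-u_B^2=2u_Au_B+O(Nn_\partial)$. Equations~\eqref{s:FJ} and \eqref{s:legendre} now yield
\begin{equation}
 \alpha_2(\rho)\ln2=\ln s+u_\partial\beta^4-\frac{4u_Au_B}{v}\beta^6+O\bigl(n_\partial|\beta|^5+N|\beta|^7+\eta\bigr).
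\end{equation}
Since $(4+3\kappa)s=4s+3s'+O(\eta)$, Theorem~\ref{t:reduction} completes the proof of Theorem~\ref{t:energy}.

\section{Fixed magnetization}

Let $\Pi$ project onto $\sum_iZ_i=mN$, and put $p=N_\Omega/N$. Then $\|\Pi\|_\Omega^4=\Tr(\omega_\Omega\Pi^{\otimes4})$ is the probability that $N$ independent vectors in $\{\pm1\}^4$ sum to $mN\mathbf1$. On a site of $\Omega$ the vector is uniform among those whose entries have product $+1$. Elsewhere it is uniform. The logarithmic moment-generating function of the sum is
\begin{equation}
 N\Bigl[\sum_a\ln\cosh z_a+p\ln\Bigl(1+\prod_a\tanh z_a\Bigr)\Bigr].
 \label{s:cgf}
\end{equation}
It is strictly convex, because both supports affinely span $\mathbb R^4$. Let $z_p$ be the minimizer in Eq.~\eqref{eq:Phi}. After an exponential tilt by $z_p\mathbf1$, the sum has mean $mN\mathbf1$ and covariance $N\Sigma_p$. The matrix $\Sigma_p$ is uniformly positive for $|m|\le m_0$, and $\Sigma_p=1+O(m^2)$ because Eq.~\eqref{s:cgf} is even in $z$.

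For $p<1$, the differences of the possible sums generate the lattice $2\mathbb Z^4$, with cell volume $\mathcal V_p=16$. For $p=1$ they generate $\{2n:\sum_an_a\text{ even}\}$, with $\mathcal V_1=32$. The target differs from the attainable point $N\mathbf1$ by a vector of the lattice in both cases. We apply Fourier inversion over one cell of the dual lattice. The characteristic function is exponentially small away from the origin, and its Gaussian expansion near the origin gives
\begin{equation}
 \|\Pi\|_\Omega^4=\frac{\mathcal V_p\,e^{N\Phi_p}}{(2\pi N)^2\sqrt{\det\Sigma_p}}\bigl[1+O(N^{-1/2})\bigr].
\end{equation}
The case $p=1$ corresponds to the full-system asymptotics of Ref.~\cite{iannotti}. By Eq.~\eqref{s:ratio},
\begin{equation}
 \alpha_2(\rho)\ln2=\ln2+N(\Phi_0+\Phi_1-\Phi_f-\Phi_{1-f})+O(m^2+N^{-1/2}).
\end{equation}
The entropy condition makes $\epsilon$ exponentially small. Theorem~\ref{t:reduction} with $\kappa=1$ or $0$ then gives Eq.~\eqref{eq:filling}.

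To determine the sign, take $m>0$, since $\Phi_p$ is even in $m$. The minimizer $z_p$ is positive and solves $4\tanh z+p\,\partial_z\ln(1+\tanh^4z)=4m$. For $z>0$ the left side increases strictly in both $z$ and $p$, so $z_p$ decreases strictly with $p$. The same is then true of $\partial_p\Phi_p=\ln(1+\tanh^4z_p)$. Hence $\Phi_p$ is strictly concave in $p$, and $\Phi_0+\Phi_1<\Phi_f+\Phi_{1-f}$.

For small $m$, we use the second line of Eq.~\eqref{s:legendre} with $H=\sum_iZ_i$ and $\tanh z_0=m$. It gives $\Phi_p=\Phi_0+p\ln(1+m^4)-2p^2m^6+O(m^8)$. Therefore $\Phi_0+\Phi_1-\Phi_f-\Phi_{1-f}=-4f(1-f)m^6+O(m^8)$, which completes the proof of Theorem~\ref{t:filling}.

\end{document}
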